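\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Af}{\mathcal{A}}
\newcommand{\Mf}{\mathcal{M}}
\newcommand{\Pf}{\mathcal{P}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Identities for $2$-structures in arbitrary Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
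\maketitle

\begin{abstract}
Ehrenborg, Morel and Readdy expanded the signed sum of the faces of a finite
Coxeter arrangement in terms of Herb's $2$-structures, and asked for an analogue
for infinite Coxeter groups. We remove the finiteness hypothesis. For every
Coxeter system of finite rank, and every open convex subset of the Tits cone that
meets finitely many walls, we give an expansion with explicit coefficients and
show that it is unique. For a finite group and the whole space this is the
theorem of Ehrenborg--Morel--Readdy, with a proof that avoids the classification.
We also obtain a locally finite expansion on the whole open Tits cone with
coefficients $\pm1$. It expresses the sign character of a Coxeter group as a sum
of generalized stable discrete series constants indexed by the involutions.
A global expansion with finitely many terms, in which affine $2$-structures are
allowed, exists if and only if every component of the group is finite or affine
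and none has type $\widetilde A_{2n}$. Appendix~\ref{app} gives an analogue for
arbitrary real hyperplane arrangements.
\end{abstract}

\tableofcontents

\section{Introduction}

The identities studied here come from the character theory of real reductive
groups, but only Coxeter groups and convexity are needed to state and prove them.
Harish-Chandra's formula for a stable discrete series character involves
integers that are determined by a wall-crossing recursion.
Goresky, Kottwitz and MacPherson~\cite{GKM} wrote these integers as alternating
sums over a Weyl group. Herb~\cite{Her00,Her01} wrote them as signed sums over
\emph{$2$-structures}, which are certain subsystems with components of rank at
most two.

\vspace{.5cm}

Ehrenborg, Morel and Readdy~\cite{EMR} found the combinatorial reason why the two
formulas agree. Let $\Hf$ be the arrangement of a finite Coxeter group with root
system $\Phi$, and let $\Pi(\Hf)$ be the signed sum of its faces. Their
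Theorem~3.2.1 states that
\begin{equation}\label{eq_EMR}
\Pi(\Hf)=\sum_{\varphi\in\Tt(\Phi)}\epsilon(\varphi)\,\Pi(\Hf_\varphi),
\end{equation}
where $\Tt(\Phi)$ is the set of $2$-structures and $\epsilon(\varphi)=\pm1$.
This reduces the alternating sum of any valuation to products of arrangements of
rank one and two. They later used it to give a dissection proof of the
higher-dimensional pizza theorem~\cite{EMR2}. Their proof of~\eqref{eq_EMR}
depends on the classification of finite Coxeter groups and, in some exceptional
types, on computer calculations. In~\cite[Section~6]{EMR} they ask for an
analogue of~\eqref{eq_EMR} for infinite Coxeter groups, for an analogue of
$2$-structures for other arrangements, and for a proof without the classification
that all $2$-structures are conjugate. To our knowledge \eqref{eq_EMR} is the most
general identity of its kind so far. Recent work on orthogonal sets of roots,
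such as that of Green and Xu~\cite{GX}, also concerns finite groups.

The aim of this article is to prove the identity for all Coxeter groups; we answer
the other two questions as well. One cannot simply let $\Phi$ be infinite
in~\eqref{eq_EMR}, since the sum diverges already for the infinite dihedral
group. We show that on each open convex subset $\Omega$ of the Tits cone that meets
finitely many walls,
\begin{equation}\label{eq_intro}
\Pi(\Hf,\Omega)=\sum_{\varphi}\epsilon(\varphi)\,n_\Omega(\varphi)\,\Pi(\Hf_\varphi,\Omega).
\end{equation}
Here $\varphi$ runs over the \emph{partial $2$-structures}, that is, the finite
subsystems that are $2$-structures for the set of roots in their own span. The
integer $n_\Omega(\varphi)$ is a signed count of regions cut out by the roots
orthogonal to $\varphi$. If the group is finite and $\Omega$ is the whole space, it
equals $1$ for $2$-structures and $0$ otherwise, and \eqref{eq_intro}
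becomes~\eqref{eq_EMR}.

\vspace{.5cm}

The contents of the sections are as follows.

In Section~\ref{sec_arr} we study the iterated jumps of sign functions across
mutually orthogonal walls. Passing from $\Phi$ to the roots orthogonal to a given
root is the step in Harish-Chandra's recursion, and it is also used
in~\cite{GKM,Her01,EMR}. Iterated jumps along flags go back to Hadwiger and to
Varchenko and Gelfand~\cite{VG}; see~\cite{KKT} for a recent account.

In Section~\ref{sec_window} we prove our first main theorem
(Theorem~\ref{thm_window}), which consists of~\eqref{eq_intro} and the uniqueness
of its coefficients. From it we deduce~\eqref{eq_EMR} and the conjugacy of
$2$-structures without the classification. We also extend the second main theorem
of~\cite{EMR}, on weighted sums, and remove its symmetry hypothesis.

In Section~\ref{sec_global} we prove our second main theorem
(Theorem~\ref{thm_global}). It replaces the divergent sum by a locally finite one,
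with the same signs $\epsilon(\varphi)$ and no choice of $\Omega$. Grouping its
terms gives a formula for $(-1)^{\ell(w)}$ as a sum over involutions
(Corollary~\ref{cor_involutions}).

In Section~\ref{sec_finite_sums} we ask when \eqref{eq_EMR} survives with
finitely many terms if the components of a $2$-structure may be affine.
Theorem~\ref{thm_finite_sums} gives the complete answer. The only irreducible
infinite groups for which it does are the affine ones of type other than
$\widetilde A_{2n}$.

Section~\ref{sec_conclusion} contains some questions. In Appendix~\ref{app} we
prove an analogue of Theorem~\ref{thm_global} for every finite real arrangement,
and an analogue of Herb's formula for every central essential one.

\section{Coxeter arrangements}\label{sec_arr}

\subsection{Background material}

Let $(W,S)$ be a Coxeter system with $S$ finite and with length function $\ell$.
The group $W$ may be infinite. Let $V$ be a finite-dimensional real vector space
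with a symmetric bilinear form, containing linearly independent vectors
$\alpha_s$, $s\in S$, with $(\alpha_s,\alpha_t)=-\cos(\pi/m_{s,t})$. For a unit
vector $\alpha$ put $s_\alpha(v)=v-2(\alpha,v)\alpha$. The group $W$ acts on $V$,
with $s$ acting by $s_{\alpha_s}$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the set of
\emph{roots} $w(\alpha_s)$; these are the normalized pseudo-roots of~\cite{EMR}.

We regard the elements of $V$ as linear functions on the dual space $V^\vee$.
For $A\subseteq V$ we write $A^\perp\subseteq V$ for the orthogonal of $A$, and
$X_A\subseteq V^\vee$ for its common zero set. Put $H_\alpha=X_{\{\alpha\}}$ and
$\Hf=(H_\alpha)_{\alpha\in\Phi^+}$. Let $B\subseteq V^\vee$ be the set where all the
$\alpha_s$ are positive, and fix $b\in B$. Let $U$ be the interior of the Tits cone
$\bigcup_w w(\overline B)$. We use the following standard facts;
see~\cite[Chapter~5]{Hum} and~\cite[Section~2.6]{AB}.
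\begin{itemize}
\item[(a)] The set $U$ is convex and $W$-stable, and $U=V^\vee$ if $W$ is finite.
\item[(b)] The arrangement $\Hf$ is locally finite in $U$, and points of $U$ have
finite stabilizers.
\item[(c)] The chambers of $\Hf$ in $U$ are the sets $w(B)$, and exactly $\ell(w)$
positive roots are negative on $w(B)$.
\end{itemize}

\begin{defn}
A \emph{window} is a nonempty open convex subset of $U$ that meets only finitely
many hyperplanes of $\Hf$.
\end{defn}

By (a) and (b), every compact subset of $U$ lies in a window.

A \emph{subsystem} is a subset $\Psi\subseteq\Phi$, possibly empty, that is stable
under $s_\alpha$ for all $\alpha\in\Psi$. Put $\Psi^+=\Psi\cap\Phi^+$ and
$\Hf_\Psi=(H_\alpha)_{\alpha\in\Psi^+}$. A \emph{face} of $\Hf_\Psi$ is a nonempty
subset of $U$ obtained by prescribing the sign ($+$, $-$ or $0$) of each root of
$\Psi$. For $x\in U$ we define
\[
\sigma_\Psi(x)=\prod_{\gamma\in\Psi^+}\sign\gamma(x),\qquad
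\pi_\Psi(x)=(-1)^{|\{\gamma\in\Psi^+:\ \gamma(x)<0\}|}.
\]
These make sense by (b) and (c). The two functions agree on chambers, and
\begin{equation}\label{eq_pi}
\pi_\Psi(x)=\sigma_\Psi(x+\varepsilon b)\quad\text{for all small }\varepsilon>0.
\end{equation}
If $\alpha\in\Psi^+$, the involution $-s_\alpha$ of the finite set
$\{\gamma\in\Psi^+:s_\alpha(\gamma)\in\Phi^-\}$ fixes only $\alpha$. So this set has odd
cardinality, and
\begin{equation}\label{eq_anti}
\sigma_\Psi\circ s_\alpha=-\sigma_\Psi .
\end{equation}

For a window $\Omega$, let $K(\Omega)$ be the group of functions $\Omega\to\Z$ that
are constant on faces of $\Hf$. A \emph{valuation} is a homomorphism from
$K(\Omega)$ to an abelian group. We set
\[
\Pi(\Hf_\Psi,\Omega)=\pi_\Psi|_\Omega,\qquad P(\Hf_\Psi,\Omega)=\sigma_\Psi|_\Omega .
\]
These are the signed sums of the indicator functions of the faces, respectively the
chambers, of $\Hf_\Psi$ in $\Omega$. If $W$ is finite and $\Omega=V^\vee$, then
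$K(\Omega)$ is the group $K_\Hf(V)$ of~\cite[Section~3.2]{EMR}, and the two elements
are $\Pi(\Hf_\Psi)$ and the abstract pizza quantity $P(\Hf_\Psi)$ defined there.

\subsection{Frames and wall crossing}

A \emph{frame} is a sequence $\ba=(\alpha_1,\ldots,\alpha_r)$, $r\geq0$, of pairwise
orthogonal positive roots. The form is positive definite on $L=\Span(\ba)$. Hence
$r\leq\dim V$, we have $V=L\oplus L^\perp$, and $X_\ba=X_L$ is the dual of $L^\perp$.
The element $\theta_L=s_{\alpha_1}\cdots s_{\alpha_r}$ is $-1$ on $L$ and $1$ on
$L^\perp$. The point $b_L=(b+\theta_L b)/2$ satisfies
\begin{equation}\label{eq_bL}
b_L\in X_L\cap U,\qquad \gamma(b_L)=\gamma(b)>0\quad\text{for }\gamma\in\Phi^+\cap L^\perp .
\end{equation}
In particular $\Phi\cap L$ is finite, by local finiteness at $b_L$.

Let $\Psi$ be a subsystem containing $\ba$. The involution $-\theta_L$ acts without
fixed points on the finite set $N=\{\gamma\in\Psi^+-L:\theta_L(\gamma)\in\Phi^-\}$.
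We put $\kappa_\Psi(L)=(-1)^{|N|/2}$.

\begin{lemma}\label{lem_pairing}
In this situation, let $x\in X_L\cap U$ be a point at which no root of $\Psi-L$
vanishes. For all $y$ near $x$ we have
$\sigma_\Psi(y)=\kappa_\Psi(L)\,\sigma_{\Psi\cap L^\perp}(x)\,\sigma_{\Psi\cap L}(y)$.
\end{lemma}
\begin{proof}
The roots of $\Psi-L$ have the same sign at $y$ as at $x$. Those in
$\Psi^+-(L\cup L^\perp)$ come in pairs $\{\gamma,\pm\theta_L(\gamma)\}$. The functions
$\gamma$ and $\theta_L(\gamma)$ agree at $x$, so such a pair contributes $-1$ to
$\sigma_\Psi(y)$ if it lies in $N$, and $1$ otherwise.
\end{proof}

Let $\Mf$ be the real vector space with a basis of symbols $[\Psi]$, one for each
subsystem. We evaluate elements of $\Mf$ at points of $U$ by the rule
$[\Psi](x)=\sigma_\Psi(x)$. For $\alpha\in\Phi^+$ define a linear operator on $\Mf$ by
\[
\partial_\alpha[\Psi]=
\begin{cases}\kappa_\Psi(\R\alpha)\,[\Psi\cap\alpha^\perp]&\text{if }\alpha\in\Psi,\\
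0&\text{otherwise.}\end{cases}
\]
For a frame $\ba$ put $\partial_\ba=\partial_{\alpha_r}\cdots\partial_{\alpha_1}$, and
define $\eta_\Psi(\ba)$ by
\[
\partial_\ba[\Psi]=\eta_\Psi(\ba)\,[\Psi\cap\ba^\perp].
\]
Thus $\eta_\Psi(\ba)=\pm1$ if $\ba$ is contained in $\Psi$, and $\eta_\Psi(\ba)=0$
otherwise. For example, $\eta_\Phi(\alpha)=(-1)^{(\ell(s_\alpha)-1)/2}$.

\begin{lemma}\label{lem_crossing}
Let $f\in\Mf$, let $\Omega$ be a window and let $\ba$ be a frame. Put
$Y=X_\ba\cap\Omega$ and $g=\partial_\ba f$.
\begin{itemize}
\item[(i)] If $g$ equals a constant $c$ on a dense open subset of $Y$, then $g=c$ on $Y$.
\item[(ii)] The function $g$ is constant on $Y$ if and only if $\partial_\beta g$
vanishes on $Y\cap H_\beta$ for every $\beta\in\Phi^+\cap\ba^\perp$.
\end{itemize}
\end{lemma}
\begin{proof}
Note that $g$ is a combination of symbols $[\Psi]$ with $\Psi\subseteq\ba^\perp$.

We prove (i). Let $x\in Y$, and let $G$ be the group generated by the $s_\gamma$
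with $\gamma\in\Phi\cap\ba^\perp$ and $\gamma(x)=0$. It fixes $x$, so it is finite,
and it preserves $X_\ba$. For $\Psi\subseteq\ba^\perp$ and $y$ near $x$ we have
\[
\sigma_\Psi(x)=\frac1{|G|}\sum_{u\in G}\sigma_\Psi(uy).
\]
Indeed, if no root of $\Psi$ vanishes at $x$ then $\sigma_\Psi$ is constant near $x$,
and otherwise both sides are zero by~\eqref{eq_anti}. The same formula therefore
holds for $g$. Now choose $y\in Y$ near $x$ whose orbit lies in the dense open set.

We prove (ii). As $X_\ba$ is dual to $\ba^\perp$, the roots
$\beta\in\Phi^+\cap\ba^\perp$ cut out distinct hyperplanes of $X_\ba$. Off these
hyperplanes $g$ is locally constant on $Y$. If $x\in Y$ lies on exactly one of them,
say $H_\beta$, then for $y$ near $x$
\[
g(y)=g(x)+\sign\beta(y)\cdot(\partial_\beta g)(x).
\]
For a symbol $[\Psi]$ with $\beta\in\Psi$ this is Lemma~\ref{lem_pairing} with
$L=\R\beta$, and the other symbols are constant near $x$. If $g$ is constant, it
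follows that $\partial_\beta g$ vanishes on a dense open subset of $Y\cap H_\beta$,
hence on all of it by (i) for the frame $(\ba,\beta)$. Conversely, suppose that
each $\partial_\beta g$ vanishes on $Y\cap H_\beta$. Two points of the convex set $Y$
that are off the hyperplanes can be joined by a path in $Y$ that crosses them one at
a time, and $g$ does not change at a crossing. So $g$ is constant by (i).
\end{proof}

\begin{cor}\label{cor_criterion}
Let $f\in\Mf$ and let $\Omega$ be a window.
\begin{itemize}
\item[(i)] If $f$ vanishes on $\Omega$, then $\partial_\ba f$ vanishes on
$X_\ba\cap\Omega$ for every frame $\ba$.
\item[(ii)] Otherwise there is a frame $\ba$ such that $X_\ba\cap\Omega$ is nonempty
and $\partial_\ba f$ is a nonzero constant on it.
\end{itemize}
\end{cor}
\begin{proof}
Statement (i) follows from Lemma~\ref{lem_crossing}(ii) by induction on the length
of $\ba$. For (ii), apply the same lemma to a longest frame $\ba$ such that
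$\partial_\ba f$ is nonzero somewhere on $X_\ba\cap\Omega$.
\end{proof}

We will detect nonzero constants by integrating with respect to the Euler
characteristic. Let $Y$ be a relatively open convex subset of a window, and let $g$
be a function on $Y$ that is constant on faces of $\Hf$. Put
\[
\chi_Y(g)=\sum_{C}(-1)^{\dim(C\cap Y)}g(C\cap Y),
\]
where $C$ runs over the faces of $\Hf$ that meet $Y$. A hyperplane that splits a
relatively open convex set of dimension $d$ produces pieces of dimensions $d$, $d$
and $d-1$. By induction, $\chi_Y(1)=(-1)^{\dim Y}$ if $Y\neq\varnothing$.

\begin{lemma}\label{lem_euler}
Let $\ba$ be a frame, let $\Omega$ be a window with $Y=X_\ba\cap\Omega\neq\varnothing$,
and let $\Psi\subseteq\ba^\perp$ be a subsystem. Then
\[
\chi_Y(\sigma_\Psi)=(-1)^{\dim Y}\sum_Z\sigma_\Psi(Z),
\]
where $Z$ runs over the components of $Y-\bigcup_{\gamma\in\Psi}H_\gamma$. This sum is
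zero if $\Psi\neq\varnothing$ and $Y$ meets $X_\Psi$.
\end{lemma}
\begin{proof}
The function $\sigma_\Psi$ vanishes outside the sets $Z$, and each $Z$ is open in $Y$
and convex. This gives the formula. If $Y$ meets $X_\Psi$, then $\Psi$ is finite and
the sets $Z$ correspond bijectively to the chambers of the central arrangement that
$\Psi$ defines on $X_\ba$. A reflection $s_\gamma$ with $\gamma\in\Psi$ permutes these
chambers and reverses their signs.
\end{proof}

\subsection{The sign of a frame}

\begin{lemma}\label{lem_local}
If the subsystem $\Psi$ contains the frame $\ba$ and $L=\Span(\ba)$, then
$\eta_\Psi(\ba)=\kappa_\Psi(L)\,\eta_{\Psi\cap L}(\ba)$.
\end{lemma}
\begin{proof}
By~\eqref{eq_bL} and local finiteness, there is a point $x\in X_L\cap U$ at which no
root outside $L$ vanishes. By Lemma~\ref{lem_pairing}, the element
$f=[\Psi]-\kappa_\Psi(L)\sigma_{\Psi\cap L^\perp}(x)[\Psi\cap L]$ vanishes on a window
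containing $x$. So $(\partial_\ba f)(x)=0$ by Corollary~\ref{cor_criterion}(i). Divide
this equality by $\sigma_{\Psi\cap L^\perp}(x)=\pm1$.
\end{proof}

A subsystem has type $I_2(m)$, $m\geq2$, if it consists of $2m$ equally spaced unit
vectors in a positive definite plane. If $\alpha,\beta\in\Psi$ are orthogonal, then
$\Psi\cap\Span(\alpha,\beta)$ is finite, so it has type $I_2(m)$ with $m$ even. We say
that $\alpha$ and $\beta$ are \emph{linked in $\Psi$} if $4$ divides $m$, or
equivalently if $(\alpha-\beta)/\sqrt2\in\Psi$. Part (i) of the next lemma is the
counterpart of~\cite[Lemma~B.3.2]{EMR}.

\begin{lemma}\label{lem_rank2}
Let $\ba=(\ba',\alpha,\beta,\ba'')$ be a frame contained in a subsystem $\Psi$, and let
$L=\Span(\alpha,\beta)$.
\begin{itemize}
\item[(i)] Exchanging $\alpha$ and $\beta$ changes the sign $\eta_\Psi(\ba)$ if and only
if they are linked in $\Psi$.
\item[(ii)] Let $\Psi'$ be a subsystem containing $\ba$ with
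$\Psi'\cap L\subseteq\Psi\cap L$, and put $d=|\Psi\cap L|/|\Psi'\cap L|$. Fix $\ba'$ and
$\ba''$, and let $(\alpha,\beta)$ run over the frames of length two in $\Psi'\cap L$.
Then $\eta_\Psi(\ba)\eta_{\Psi'}(\ba)$ is constant if $d$ is odd, and has sum zero if
$d$ is even.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\Psi_1=\Psi\cap\ba'^\perp$. By the definition of $\eta$ and Lemma~\ref{lem_local},
\[
\eta_\Psi(\ba)=\eta_\Psi(\ba')\,\kappa_{\Psi_1}(L)\,\eta_{\Psi\cap L}(\alpha,\beta)\,
\eta_{\Psi_1\cap L^\perp}(\ba'').
\]
Only the third factor depends on the choice of $(\alpha,\beta)$ in $L$, and it equals
$\eta_{\Psi\cap L}(\alpha)$. So we may assume that $\ba=(\alpha,\beta)$ and
$\Psi'\subseteq\Psi\subset L$, with $\Psi$ of type $I_2(m)$.

The roots of $\Psi^+$ lie in an open half-plane. List them in angular order as
$\gamma_0,\ldots,\gamma_{m-1}$. The root $s_{\gamma_i}(\gamma_j)$ is negative exactly
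when $0\leq 2i-j\leq m-1$, which holds for $2\min(i,m-1-i)+1$ values of $j$. As $m$ is even,
\begin{equation}\label{eq_dihedral}
\eta_\Psi(\gamma_i)=(-1)^{\min(i,m-1-i)}=
\begin{cases}(-1)^i&\text{if }i<m/2,\\-(-1)^i&\text{if }i\geq m/2.\end{cases}
\end{equation}
Hence $\eta_\Psi(\gamma_{i+m/2})=-(-1)^{m/2}\eta_\Psi(\gamma_i)$ for $i<m/2$, which is (i).

For (ii), the number $n=m/d$ is even, and $\Psi'^+$ consists of the $\gamma_{c+dj}$ with
$0\leq j<n$, for some $0\leq c<d$. We have $c+dj<m/2$ if and only if $j<n/2$.
So~\eqref{eq_dihedral} gives
$\eta_\Psi(\gamma_{c+dj})\eta_{\Psi'}(\gamma_{c+dj})=(-1)^{c+(d-1)j}$, and (ii) follows.
\end{proof}

\section{The abstract pizza quantity in a window}\label{sec_window}

\subsection{Partial $2$-structures and signs}

\begin{defn}\label{def_partial}
A \emph{$2$-system} is a subsystem $\varphi$, possibly empty, that is a union of
pairwise orthogonal \emph{components} of type $A_1$ or $I_2(2^k)$ with $k\geq2$. It is a
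\emph{partial $2$-structure} if moreover:
\begin{itemize}
\item[(a)] for each component $\varphi_j$ of rank two, the integer
$|\Phi\cap\Span(\varphi_j)|/|\varphi_j|$ is odd;
\item[(b)] roots in two distinct components of rank one are never linked in $\Phi$.
\end{itemize}
It is a \emph{$2$-structure} if in addition $\Phi\cap\varphi^\perp=\varnothing$. We
write $\Pf(\Phi)$ for the set of partial $2$-structures and $\Tt(\Phi)$ for the set of
$2$-structures.
\end{defn}

For finite $W$, Corollary~\ref{cor_finite} shows that these are the $2$-structures
of~\cite{EMR}. A \emph{frame of} a $2$-system $\varphi$ is a frame that is contained in
$\varphi$ and spans it. A frame $\ba$ contained in $\varphi$ is a frame of $\varphi$
if and only if $\varphi\cap\ba^\perp=\varnothing$. A frame of $\varphi$ is \emph{adapted}
if its entries from each component are consecutive.

Being equal or linked in $\Phi$ is an equivalence relation on the entries of a
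frame. Indeed, the reflection in $(\alpha-\beta)/\sqrt2$ sends $(\beta-\gamma)/\sqrt2$ to
$(\alpha-\gamma)/\sqrt2$.

\begin{prop}\label{prop_sign}
For $\varphi\in\Pf(\Phi)$, the sign $\epsilon(\varphi)=\eta_\Phi(\ba)\eta_\varphi(\ba)$
is the same for all adapted frames $\ba$ of $\varphi$.
\end{prop}
\begin{proof}
As in~\cite[Proposition~B.2.7]{EMR}, there are two moves to check. Changing the entries
within a component of rank two has no effect, by condition (a) and
Lemma~\ref{lem_rank2}(ii). Next exchange two adjacent components, of ranks $p$ and $q$.
By Lemma~\ref{lem_rank2}(i), this leaves $\eta_\varphi(\ba)$ unchanged and multiplies
$\eta_\Phi(\ba)$ by $(-1)^h$, where $h$ counts the pairs linked in $\Phi$ with one entry
in each of the two components. The two entries of a component of rank two are linked,
so $h\in\{0,pq\}$ by transitivity. If $p=q=1$ then $h=0$ by condition (b). So $h$ is even.
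\end{proof}

Both main theorems rest on the following identity.

\begin{prop}\label{prop_key}
For every frame $\ba$ we have
\[
\eta_\Phi(\ba)=\sum_{\substack{\varphi\in\Pf(\Phi)\\ \ba\text{ is a frame of }\varphi}}
\epsilon(\varphi)\,\eta_\varphi(\ba).
\]
\end{prop}
\begin{proof}
Let $Q_1,\ldots,Q_p$ be the classes of linked entries of $\ba$, each ordered by position
in $\ba$. Suppose that $\ba$ is a frame of $\varphi\in\Pf(\Phi)$. Each component of rank
two contains two entries of $\ba$, and they are linked. This defines a matching $M_i$ of
each $Q_i$. By condition (b), each $M_i$ is \emph{maximal}, meaning that it leaves at most
one element unmatched. On the other hand, the roots in the plane of a linked pair form a
system of type $I_2(2^kd)$ with $k\geq2$ and $d$ odd, and exactly one subsystem of type
$I_2(2^k)$ contains the pair. So the terms of the sum correspond bijectively to the
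tuples $(M_1,\ldots,M_p)$ of maximal matchings.

Given a maximal matching $M$ of an ordered set $Q$, list its pairs, each in increasing
order, and then the unmatched element if there is one. Let $(-1)^M$ be the sign of this
permutation of $Q$; it does not depend on the order of the pairs. Concatenating the lists
for $M_1,\ldots,M_p$ gives an adapted frame $\ba^*$ of $\varphi$. Only matched pairs are
linked in $\varphi$, so Lemma~\ref{lem_rank2}(i) gives
$\eta_\varphi(\ba^*)=\eta_\varphi(\ba)$ and
\[
\epsilon(\varphi)\eta_\varphi(\ba)=\eta_\Phi(\ba^*)=\eta_\Phi(\ba)\prod_{i=1}^p(-1)^{M_i}.
\]
It remains to recall the Pfaffian evaluation $\sum_M(-1)^M=1$. If $|Q|=2n$, sort the
matchings by the position $j$ of the partner of the first element. By induction the sum
is $\sum_{j=2}^{2n}(-1)^j=1$. If $|Q|$ is odd, adjoin a new largest element and match it
with the unmatched one.
\end{proof}

\subsection{Calculating the abstract pizza quantity with partial $2$-structures}

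Let $\Omega$ be a window and $\varphi$ a $2$-system. We define
\[
n_\Omega(\varphi)=\sum_Z\sigma_{\Phi\cap\varphi^\perp}(Z),
\]
where $Z$ runs over the components of
$(X_\varphi\cap\Omega)-\bigcup_{\gamma\in\Phi\cap\varphi^\perp}H_\gamma$. This integer
depends only on $\Omega$ and $\Span(\varphi)$. It is zero unless $X_\varphi$ meets
$\Omega$, which happens for finitely many $\varphi$. If $\varphi$ is a $2$-structure and
$X_\varphi$ meets $\Omega$, it equals $1$.

Here is our first main theorem.

\begin{thm}\label{thm_window}
Let $(W,S)$ be any Coxeter system of finite rank and let $\Omega$ be a window.
\begin{itemize}
\item[(i)] The identities
\begin{align*}
\Pi(\Hf,\Omega)&=\sum_{\varphi\in\Pf(\Phi)}\epsilon(\varphi)\,n_\Omega(\varphi)\,\Pi(\Hf_\varphi,\Omega),\\
P(\Hf,\Omega)&=\sum_{\varphi\in\Pf(\Phi)}\epsilon(\varphi)\,n_\Omega(\varphi)\,P(\Hf_\varphi,\Omega)
\end{align*}
hold in $K(\Omega)$, and hence after applying any valuation.
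\item[(ii)] As $\varphi$ runs over all $2$-systems such that $X_\varphi$ meets $\Omega$,
the elements $\Pi(\Hf_\varphi,\Omega)$ are linearly independent, and so are the elements
$P(\Hf_\varphi,\Omega)$. Thus the expansions in {\rm(i)} are the only ones over these
$2$-systems.
\end{itemize}
\end{thm}

\begin{ex}
Let $W$ be infinite dihedral. View $\Hf$ as the set of integers on a line, with
$B=(0,1)$, and take $\Omega=(0,k+1)$. The theorem reads
\[
\sigma_\Phi(x)=\frac{1+(-1)^k}{2}+\sum_{j=1}^k(-1)^{j-1}\sign(j-x).
\]
The sum comes from the $2$-structures, and it has no limit as $k\to\infty$. The first
term comes from the empty partial $2$-structure.
\end{ex}

The proof of the theorem is in Subsection~\ref{sec_proof_window}, after two applications.

\subsection{First application: finite Coxeter groups}

For $w\in W$ and a $2$-system $\varphi$, let $d(w,\varphi)$ be the number of
$\gamma\in\varphi^+$ with $w(\gamma)\in\Phi^-$.

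\begin{cor}\label{cor_finite}
Suppose that $W$ is finite.
\begin{itemize}
\item[(i)] If the window $\Omega$ meets $X_\Phi$ and $\varphi\in\Pf(\Phi)$, then
$n_\Omega(\varphi)$ is $1$ for $\varphi\in\Tt(\Phi)$ and $0$ otherwise. In particular
\eqref{eq_EMR} holds, and $\sigma_\Phi=\sum_{\varphi\in\Tt(\Phi)}\epsilon(\varphi)\sigma_\varphi$.
\item[(ii)] For $\varphi\in\Tt(\Phi)$ and $w\in W$ we have
$\epsilon(w(\varphi))=\det(w)(-1)^{d(w,\varphi)}\epsilon(\varphi)$.
\item[(iii)] A $2$-system $\varphi$ is a $2$-structure if and only if $\det(w)=1$ for all
$w\in W$ with $w(\varphi^+)=\varphi^+$.
\item[(iv)] The group $W$ is transitive on $\Tt(\Phi)$.
\end{itemize}
\end{cor}
\begin{proof}
Statement (i) follows from Lemma~\ref{lem_euler} and Theorem~\ref{thm_window}(i).

We have $\sigma_\varphi\circ w^{-1}=(-1)^{d(w,\varphi)}\sigma_{w(\varphi)}$ and
$\sigma_\Phi\circ w^{-1}=\det(w)\sigma_\Phi$. Compose the expansion of $\sigma_\Phi$ with
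$w^{-1}$ and compare coefficients using Theorem~\ref{thm_window}(ii). This gives (ii), and
with it the ``only if'' part of (iii).

Now let $\varphi$ be a $2$-system that is not a $2$-structure. There is a root
$\gamma\notin\varphi$ with $s_\gamma(\varphi)=\varphi$. Indeed, if condition (a) fails, take
a root bisecting two consecutive roots of the component in question. If condition (b)
fails for $\alpha$ and $\beta$, take $(\alpha-\beta)/\sqrt2$. Otherwise take a root
orthogonal to $\varphi$. The involution $-s_\gamma$ has no fixed point in $\varphi$, so
$d(s_\gamma,\varphi)$ is even. Let $v$ be the element of the reflection group of $\varphi$
with $v(\varphi^+)=s_\gamma(\varphi^+)$. Its length in that group is $d(s_\gamma,\varphi)$.
So $v^{-1}s_\gamma$ preserves $\varphi^+$ and has determinant $-1$. This proves (iii).

Finally, let $O\subseteq\Tt(\Phi)$ be an orbit. By (ii), the function
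$\sum_{\varphi\in O}\epsilon(\varphi)\sigma_\varphi$ transforms under $W$ by $\det$. It is
constant on chambers, so it is a multiple of $\sigma_\Phi$. By (i) and
Theorem~\ref{thm_window}(ii), we get $O=\Tt(\Phi)$.
\end{proof}

\begin{rmk}
The condition in (iii) is the definition of a $2$-structure
in~\cite[Definition~B.2.1]{EMR}. By uniqueness, the signs
in~\cite[Theorem~3.2.1]{EMR} coincide with ours. The classification of finite Coxeter
groups is used nowhere in the proof of Corollary~\ref{cor_finite}.
\end{rmk}

\subsection{Second application: the weighted sum}

For a subsystem $\Psi$, a window $\Omega$ and $\lambda\in V$, define the \emph{weighted sum}
\[
\psi_\Psi(\Omega,\lambda)=\sum_D(-1)^{\dim D}\pi_\Psi(D),
\]
where $D$ runs over the faces of $\Hf_\Psi$ that meet $\Omega$ and satisfy $\lambda\geq0$ on
$D\cap\Omega$.

\begin{cor}\label{cor_weighted}
For every Coxeter system of finite rank, every window $\Omega$ and every $\lambda\in V$,
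\[
\psi_\Phi(\Omega,\lambda)=\sum_{\varphi\in\Pf(\Phi)}\epsilon(\varphi)\,n_\Omega(\varphi)\,
\psi_\varphi(\Omega,\lambda).
\]
\end{cor}
\begin{proof}
Let $\Omega'=\{x\in\Omega:\lambda(x)<0\}$. The faces $D$ in the definition are those that
meet $\Omega$ but not $\Omega'$. Hence
$\psi_\Psi(\Omega,\lambda)=\chi_\Omega(\pi_\Psi)-\chi_{\Omega'}(\pi_\Psi)$. Apply
Theorem~\ref{thm_window}(i) with the valuation $\chi_\Omega-\chi_{\Omega'}$.
\end{proof}

Let $W$ be finite, and let $\Omega$ be a chamber of a second arrangement such that $\Omega$
meets $X_\Phi$. By Corollary~\ref{cor_finite}(i), we then obtain the identity
of~\cite[Theorem~4.2.2]{EMR}. The hypothesis made there, that $W$ stabilizes the second
arrangement, is not needed.

\subsection{Proof of Theorem~\ref{thm_window}}\label{sec_proof_window}

We prove (i). By~\eqref{eq_pi}, it suffices to show that
\[
f=[\Phi]-\sum_{\varphi\in\Pf(\Phi)}\epsilon(\varphi)n_\Omega(\varphi)[\varphi]
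\]
vanishes on $\Omega$. Let $\ba$ be a frame such that $Y=X_\ba\cap\Omega$ is nonempty. Put
$\mu=(-1)^{\dim Y}\chi_Y$, so that $\mu(1)=1$, and put $n=\mu(\sigma_{\Phi\cap\ba^\perp})$. Then
\[
\mu(\partial_\ba f)=\eta_\Phi(\ba)\,n-
\sum_{\varphi\in\Pf(\Phi)}\epsilon(\varphi)\,n_\Omega(\varphi)\,\eta_\varphi(\ba)\,
\mu(\sigma_{\varphi\cap\ba^\perp}).
\]
In a nonzero term of the sum, $\varphi$ contains $\ba$ and $X_\varphi$ meets $\Omega$. So $Y$
meets $X_{\varphi\cap\ba^\perp}$, and Lemma~\ref{lem_euler} forces
$\varphi\cap\ba^\perp=\varnothing$. Hence only the $\varphi$ of which $\ba$ is a frame
contribute. For these we have $\mu(\sigma_{\varphi\cap\ba^\perp})=1$, and
$n_\Omega(\varphi)=n$ by Lemma~\ref{lem_euler}. Proposition~\ref{prop_key} now gives
$\mu(\partial_\ba f)=0$. So $\partial_\ba f$ is not a nonzero constant on $Y$. As $\ba$ was
arbitrary, $f$ vanishes on $\Omega$ by Corollary~\ref{cor_criterion}(ii).

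We prove (ii). A linear relation among the $\pi_\varphi$ on $\Omega$ holds for the
$\sigma_\varphi$ on chambers, hence on all of $\Omega$ by Lemma~\ref{lem_crossing}(i). So
suppose that a nonzero element $f=\sum_\xi t_\xi[\xi]$ vanishes on $\Omega$, where $\xi$ runs
over the $2$-systems such that $X_\xi$ meets $\Omega$. Among the $\xi$ with $t_\xi\neq0$,
choose $\varphi$ of largest rank, and then maximal for inclusion.

Fix an order of the components of $\varphi$, and let $F$ be the set of adapted frames of
$\varphi$ that follow this order. If $t_\xi\neq0$ and $\xi$ contains $\ba\in F$, then $\ba$
spans $\xi$. So Corollary~\ref{cor_criterion}(i) gives $\sum_\xi t_\xi\eta_\xi(\ba)=0$ for each
$\ba\in F$, and therefore
\[
\sum_\xi t_\xi\sum_{\ba\in F}\eta_\varphi(\ba)\eta_\xi(\ba)=0.
\]
The inner sum equals $|F|>0$ for $\xi=\varphi$. We reach a contradiction by showing that it
vanishes for every other $\xi$ with $t_\xi\neq0$.

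We may assume that $\xi$ contains some frame in $F$. By the choice of $\varphi$, some component
$\varphi_j$ is not contained in $\xi$. It must have rank two; let $L$ be its span. The system
$\xi\cap L$ has type $I_2(m)$ with $m$ even. If $m>2$ it lies in a single component of $\xi$,
so $m$ is a power of $2$ in all cases. As $\xi\cap L$ and $\varphi_j$ share a root, one of
them contains the other. Thus $\xi\cap L\subsetneq\varphi_j$, and $|\varphi_j|/|\xi\cap L|$ is
even. Now sum first over the two entries of $\ba$ that lie in $L$. The result is zero by
Lemma~\ref{lem_rank2}(ii) with $\Psi=\varphi$ and $\Psi'=\xi$. \qed

\section{The expansion on the whole Tits cone}\label{sec_global}

\subsection{Reduced sign functions}

To obtain a convergent sum we subtract terms of lower rank from $\sigma_\varphi$. If the
$2$-system $\varphi$ has one component, define $c_\varphi\in\Mf$ by
\[
c_\varphi=
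\begin{cases}
[\varphi]-[\varnothing]&\text{if }\rk\varphi=1,\\[2pt]
[\varphi]-[\varnothing]-\sum_{\alpha\in\varphi^+}\eta_\varphi(\alpha)\,c_{\{\pm\alpha\}}&\text{if }\rk\varphi=2.
\end{cases}
\]
In general let $c_\varphi$ be the product of the $c_{\varphi_j}$ over the components, where
$[\Psi][\Psi']=[\Psi\cup\Psi']$ for orthogonal subsystems, and let
$c_\varnothing=[\varnothing]$. As a function, $c_\varphi$ is the product of the functions
$c_{\varphi_j}$.

Write $k(\varphi)$ for the number of components of $\varphi$. We say that $w\in W$
\emph{inverts} $\varphi$ if, for each component $\varphi_j$, the number of roots of
$\varphi_j^+$ that are negative on $w(B)$ is odd and greater than $|\varphi_j^+|/2$.

\begin{lemma}\label{lem_c}
Let $\varphi$ be a $2$-system.
\begin{itemize}
\item[(i)] On $w(B)$, the function $c_\varphi$ equals $(-1)^{k(\varphi)}2^{\rk\varphi}$ if $w$
inverts $\varphi$, and $0$ otherwise.
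\item[(ii)] For every frame $\ba$ we have
$\partial_\ba c_\varphi=\eta_\varphi(\ba)\,c_{\varphi\cap\ba^\perp}$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i) we may assume that $\varphi$ has one component, and the case of rank one is clear. Let
$\varphi$ have type $I_2(m)$ with $4\mid m$, and suppose that $j$ of its positive roots are
negative on $w(B)$. After reversing the angular order if necessary, they are
$\gamma_0,\ldots,\gamma_{j-1}$. By~\eqref{eq_dihedral}, the value of $c_\varphi$ is
\[
(-1)^j-1+2\sum_{0\leq i<j}\eta_\varphi(\gamma_i)=-4\sum_{m/2\leq i<j}(-1)^i .
\]
This is $-4$ if $j$ is odd and $j>m/2$, and $0$ otherwise.

For (ii) it suffices to treat $\ba=(\alpha)$. Both sides vanish if $\alpha\notin\varphi$. If
$\alpha\in\varphi_j$, then $s_\alpha$ fixes the other components, so $\partial_\alpha$ acts on the
factor $c_{\varphi_j}$ alone. It sends this factor to $[\varnothing]$ in rank one. In rank two
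it sends it to $\eta_{\varphi_j}(\alpha)([\varphi_j\cap\alpha^\perp]-[\varnothing])$.
\end{proof}

We can now state our second main theorem, which is proved in Subsection~\ref{sec_proof_global}.

\begin{thm}\label{thm_global}
Let $(W,S)$ be any Coxeter system of finite rank. On $U$ we have
\[
\sigma_\Phi=\sum_{\varphi\in\Pf(\Phi)}\epsilon(\varphi)\,c_\varphi,
\]
and on each window all but finitely many terms vanish identically. In particular, for
every $w\in W$,
\begin{equation}\label{eq_sign_character}
(-1)^{\ell(w)}=\sum_{\substack{\varphi\in\Pf(\Phi)\\ w\text{ inverts }\varphi}}
\epsilon(\varphi)\,(-1)^{k(\varphi)}\,2^{\rk\varphi}.
\end{equation}
\end{thm}

\begin{rmk}
By~\eqref{eq_pi}, the expansion also holds if every symbol $[\Psi]$ is evaluated as $\pi_\Psi$
and $\sigma_\Phi$ is replaced by $\pi_\Phi$. Formula~\eqref{eq_sign_character} remains true for
infinite $S$. Indeed, $w$ lies in a standard parabolic subgroup of finite rank. The root system
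of this subgroup contains every $\varphi$ inverted by $w$, and every root that enters the
definition of $\epsilon(\varphi)$.
\end{rmk}

\subsection{Application: stable discrete series constants}

Let $\theta\in W$ satisfy $\theta^2=1$. Then $\theta$ is a product of commuting
reflections~\cite{Ric}, so $\theta=\theta_L$ for a unique subspace $L$ spanned by a frame. Put
$r(\theta)=\dim L$. The set $\Phi_\theta=\Phi\cap L$ is a finite root system in the Euclidean
space $L$, and its group contains $-1$. For $w\in W$, choose $x\in w(B)$ and let
$\lambda\in L$ satisfy $(\lambda,v)=v(x)$ for all $v\in L$. Let $\psi_\theta(w)$ be the weighted
sum $\psi_{\Phi_\theta}(L^\vee,\lambda)$, computed in $L$. If $\Phi_\theta$ is of crystallographic
type, this is a stable discrete series constant~\cite[Theorem~3.1]{GKM}.

\begin{cor}\label{cor_involutions}
For every $w\in W$, only finitely many $\psi_\theta(w)$ are nonzero, and
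\[
(-1)^{\ell(w)}=\sum_{\theta^2=1}(-1)^{(\ell(\theta)+r(\theta))/2}\,\psi_\theta(w).
\]
\end{cor}
\begin{proof}
Group the terms of~\eqref{eq_sign_character} by $L=\Span(\varphi)$, and let $\theta=\theta_L$.
The partial $2$-structures with span $L$ are $2$-structures for $\Phi_\theta$. At least one
exists by Proposition~\ref{prop_key}, so by Corollary~\ref{cor_finite}(iv) they are all the
$2$-structures for $\Phi_\theta$. Let $\epsilon_\theta(\varphi)$ be the sign of $\varphi$ in
$\Phi_\theta$. Lemma~\ref{lem_local} gives
$\epsilon(\varphi)=(-1)^{(\ell(\theta)-|\Phi_\theta^+|)/2}\epsilon_\theta(\varphi)$.

We use two facts about finite systems whose group contains $-1$. The first is Herb's formula,
in the form of~\cite[Corollary~4.3.1 and Proposition~4.3.2]{EMR}. It says that
$\psi_\theta(w)=2^{r(\theta)}\sum_\varphi\epsilon_\theta(\varphi)$, where the sum is over the
$\varphi\in\Tt(\Phi_\theta)$ inverted by $w$. The second is that
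$|\Phi_\theta^+|\equiv|\varphi^+|\pmod 4$; see~\cite[Lemma~B.2.12]{EMR}. Checking each component,
we have $k(\varphi)\equiv(|\varphi^+|+r(\theta))/2\pmod2$. Hence
$\epsilon(\varphi)(-1)^{k(\varphi)}=(-1)^{(\ell(\theta)+r(\theta))/2}\epsilon_\theta(\varphi)$, and
the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_global}}\label{sec_proof_global}

Let $\Omega$ be a window. The set $N_\Omega$ of positive roots that are negative somewhere on
$\Omega$ is finite. Let $\Pf_\Omega$ be the set of $\varphi\in\Pf(\Phi)$ such that $c_\varphi$ does
not vanish identically on $\Omega$. For $\varphi\in\Pf_\Omega$, Lemma~\ref{lem_crossing}(i) shows
that $c_\varphi$ is nonzero on a chamber that meets $\Omega$. By Lemma~\ref{lem_c}(i), the space
$\Span(\varphi)$ is then spanned by a subset of $N_\Omega$. As $\Phi\cap\Span(\varphi)$ is finite,
the set $\Pf_\Omega$ is finite. Put
$f_\Omega=[\Phi]-\sum_{\varphi\in\Pf_\Omega}\epsilon(\varphi)c_\varphi\in\Mf$.

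For a frame $\ba$, consider the function on $X_\ba\cap U$ given by
\[
F_\ba=\partial_\ba[\Phi]-\sum_{\varphi\in\Pf(\Phi)}\epsilon(\varphi)\,\partial_\ba c_\varphi .
\]
By Corollary~\ref{cor_criterion}(i), the terms with $\varphi\notin\Pf_\Omega$ vanish on
$X_\ba\cap\Omega$. So $F_\ba$ is well defined, and it equals $\partial_\ba f_\Omega$ on
$X_\ba\cap\Omega$ for every window $\Omega$.

We show that $F_\ba=0$ by descending induction on the length of $\ba$. Assume that
$F_{(\ba,\beta)}=0$ for all $\beta\in\Phi^+\cap\ba^\perp$; this is vacuous if $\ba$ cannot be
extended. By Lemma~\ref{lem_crossing}(ii), the function $F_\ba$ is constant on $X_\ba\cap\Omega$
for every window. Any two points of $U$ lie in a window, so $F_\ba$ is constant.

We evaluate it at $b_L$, where $L=\Span(\ba)$. By~\eqref{eq_bL}, every symbol $[\Psi]$ with
$\Psi\subseteq\ba^\perp$ has value $1$ there. So $c_{\varphi\cap\ba^\perp}(b_L)$ is $1$ if
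$\varphi\cap\ba^\perp=\varnothing$, and $0$ otherwise. By Lemma~\ref{lem_c}(ii) and
Proposition~\ref{prop_key},
\[
F_\ba(b_L)=\eta_\Phi(\ba)-
\sum_{\substack{\varphi\in\Pf(\Phi)\\ \ba\text{ is a frame of }\varphi}}\epsilon(\varphi)\eta_\varphi(\ba)=0 .
\]
This completes the induction. The empty frame gives the expansion of $\sigma_\Phi$,
and~\eqref{eq_sign_character} follows from Lemma~\ref{lem_c}(i). \qed

\section{Expansions with finitely many terms}\label{sec_finite_sums}

\subsection{Affine $2$-structures}

The function $\sigma_\Phi$ jumps across every wall. So if it is a finite linear combination of
functions $\sigma_{\Psi_i}$, the subsystems $\Psi_i$ must cover $\Phi$. For infinite $W$ we
therefore have to admit infinite subsystems. The natural candidates are the affine versions of
Herb's types $A_1$ and $B_2$.

\begin{defn}
An \emph{extended $2$-system} is a finite union of pairwise orthogonal subsystems of type $A_1$,
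$I_2(2^k)$ with $k\geq2$, $\widetilde A_1$ or $\widetilde C_2$. Here type $\widetilde A_1$ means
any infinite subsystem that spans a plane. Type $\widetilde C_2$ means a subsystem generated by
three roots with the Gram matrix of that type.
\end{defn}

Suppose that $W$ is irreducible and affine. Then it is the affine Weyl group of a reduced
irreducible crystallographic root system $R$ of linear forms on a Euclidean space;
see~\cite[Chapter~4 and Section~6.5]{Hum}. We work in this space, over which $U$ is a cone (times
a vector space). The roots are positive multiples of the functions $\alpha+k$ with $\alpha\in R$
and $k\in\Z$, and the base chamber is given by $0<\alpha<1$ for $\alpha\in R^+$. For
$\varphi\in\Tt(R)$, the roots with linear part in $\varphi$ form an extended $2$-system
$\widehat\varphi$, and
\[
\sigma_{\widehat\varphi}(x)=\prod_{\alpha\in\varphi^+}\sign\sin(\pi\alpha(x)).
\]

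\begin{thm}\label{thm_finite_sums}
For a Coxeter system of finite rank, the following are equivalent:
\begin{itemize}
\item[(a)] On $U$, the function $\sigma_\Phi$ is a finite linear combination of functions
$\sigma_\Psi$ with $\Psi$ an extended $2$-system.
\item[(b)] Every irreducible component of $W$ is finite or affine, and none has type
$\widetilde A_{2n}$ with $n\geq1$.
\end{itemize}
Moreover, if $W$ is irreducible affine and not of type $\widetilde A_{2n}$, then
\begin{equation}\label{eq_affine}
\sigma_\Phi=\sum_{\varphi\in\Tt(R)}\epsilon(\varphi)\,\sigma_{\widehat\varphi}
\qquad\text{and}\qquad
\pi_\Phi=\sum_{\varphi\in\Tt(R)}\epsilon(\varphi)\,\pi_{\widehat\varphi}.
\end{equation}
\end{thm}

\subsection{Proof of Theorem~\ref{thm_finite_sums}}

Expansions for the components of $W$ can be multiplied. Conversely, an expansion for $W$ gives
one for each component, by restriction to the points where the simple roots of the other
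components are positive. So we may assume that $W$ is irreducible. The finite case is
Corollary~\ref{cor_finite}, and three cases remain.

\subsubsection*{Affine types other than $\widetilde A_{2n}$}

For $\varphi\in\Tt(R)$, let $2\rho_\varphi$ be the sum of one root from each pair $\pm\alpha$ of
$\varphi$. We claim that $2\rho_\varphi$ is even on every coroot of $R$. (Integrality properties
of this kind, with the same exception, occur in Herb's work~\cite{Her01}.) The claim does not
depend on the choice of signs, and by Corollary~\ref{cor_finite}(iv) it suffices to check one
$\varphi$ in each type. In the coordinates of~\cite{Bou}, the $2$-structures listed
in~\cite[Section~B.4]{EMR} give the following vectors. An entry in brackets is present when $n$
is odd.
\[
\begin{array}{c|l@{\qquad}c|l}
R&2\rho_\varphi&R&2\rho_\varphi\\ \hline
A_{2n-1}&(1,-1,\ldots,1,-1)&E_6&2(e_1+e_3)\\
B_n&(3,1,\ldots,3,1,[1])&E_7&2(e_1+e_3+e_5)+e_7-e_8\\
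C_n&(4,2,\ldots,4,2,[2])&E_8&2(e_1+e_3+e_5+e_7)\\
D_n&(2,0,\ldots,2,0,[0])&F_4&(3,1,3,1)\\
&&G_2&2(2\alpha_1+\alpha_2)
\end{array}
\]
In the classical types the claim is immediate. In types $E_6$, $E_8$, $F_4$ and $G_2$ the vector
is twice a sum of roots. In type $E_7$ it is even on $\pm e_i\pm e_j$ for $i<j\leq6$ and on
$\pm(e_7-e_8)$. On the remaining coroots, both $2(e_1+e_3+e_5)$ and $e_7-e_8$ are odd. This proves
the claim.

Let $f=\sum_{\varphi\in\Tt(R)}\epsilon(\varphi)\sigma_{\widehat\varphi}$. Translation by a coroot
$\beta^\vee$ multiplies $\sigma_{\widehat\varphi}$ by $(-1)^{2\rho_\varphi(\beta^\vee)}=1$. For $w$ in
the Weyl group of $R$ we have
$\sigma_{\widehat\varphi}\circ w^{-1}=(-1)^{d(w,\varphi)}\sigma_{\widehat{w(\varphi)}}$, because the
sine is odd. So $f\circ w^{-1}=\det(w)f$ by Corollary~\ref{cor_finite}(ii). Thus $f$ transforms
under $W$ by the sign character, and in particular it vanishes on the walls. On the base chamber
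it equals $\sum_\varphi\epsilon(\varphi)$, which is $1$ by Corollary~\ref{cor_finite}(i). Hence
$f=\sigma_\Phi$. With~\eqref{eq_pi}, this proves~\eqref{eq_affine}.

\subsubsection*{Type $\widetilde A_{2n}$}

Suppose that $\sigma_\Phi=\sum_it_i\sigma_{\Psi_i}$ as in (a). Up to normalization, the roots are the
functions $x_p-x_q+k$ with $p\neq q$ in $\{1,\ldots,2n+1\}$. Let $\ba$ be the frame
$(x_4-x_5,\ldots,x_{2n}-x_{2n+1})$, which is empty if $n=1$. Then $\Phi'=\Phi\cap\ba^\perp$ consists
of the roots with $p,q\leq3$. By Corollary~\ref{cor_criterion}(i), on $X_\ba\cap U$ the function
$\sigma_{\Phi'}$ is a finite linear combination of the $\sigma_{\Psi_i\cap\Phi'}$.

Two roots of $\Phi'$ with non-parallel hyperplanes have inner product $\pm1/2$, and this value does
not occur in an extended $2$-system. So the hyperplanes of each $\Psi_i\cap\Phi'$ are parallel. Put
$u=x_1-x_2$ and $v=x_2-x_3$. Off the walls we obtain
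\[
(-1)^{\lfloor u\rfloor+\lfloor v\rfloor+\lfloor u+v\rfloor}
=g_1(\lfloor u\rfloor)+g_2(\lfloor v\rfloor)+g_3(\lfloor u+v\rfloor),
\]
where $g_1,g_2,g_3$ are bounded functions on $\Z$. If $\lfloor u\rfloor=k$ and $\lfloor v\rfloor=0$,
then $\lfloor u+v\rfloor$ takes both values $k$ and $k+1$. Hence $g_3(k+1)-g_3(k)=-2$ for all $k$,
which contradicts boundedness.

\subsubsection*{Infinite types that are not affine}

We assume (a) and show that $W$ is finite or affine. Call a plane \emph{hyperbolic} if it is spanned
by roots $\alpha,\beta$ with $|(\alpha,\beta)|>1$. Suppose that $L$ is such a plane. On $L$ the
isometry $g=s_\alpha s_\beta$ has determinant $1$ and trace $4(\alpha,\beta)^2-2>2$. So it has
eigenvalues $t^{\pm1}$ with $t>1$, and $\alpha=u_++u_-$ for isotropic eigenvectors $u_\pm$. The roots
$g^j(\alpha)=t^ju_++t^{-j}u_-$, $j\in\Z$, have pairwise inner products $(t^{i-j}+t^{j-i})/2>1$.

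As finitely many extended $2$-systems cover $\Phi$, two of these roots lie in the same one, and so in
the same component of it. The form is positive semidefinite on components of finite type or of type
$\widetilde C_2$. So this component has type $\widetilde A_1$ and spans $L$. It follows that there are
only finitely many hyperbolic planes.

On the other hand, we have $|S|\geq3$, because the form is semidefinite on $\Span(\Phi)$ in rank at
most two. As $W$ is irreducible, there is a root $\gamma\notin L\cup L^\perp$. The numbers
$(\gamma,g^j(\alpha))$ are unbounded. The planes $\Span(\gamma,g^j(\alpha))$ meet $L$ in distinct lines,
so we get infinitely many hyperbolic planes. This contradiction shows that $|(\alpha,\beta)|\leq1$ for
all roots.

Let $V'$ be the quotient of $\Span(\Phi)$ by the radical of the form on it. The numbers
$(w(\alpha_s),\alpha_{s'})$ are bounded, so $W$ has bounded image in $\mathrm{GL}(V')$ and preserves an
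inner product $\langle\cdot,\cdot\rangle$ on $V'$. Write $(v,v')=\langle Av,v'\rangle$ with $A$
self-adjoint. As $A$ commutes with each $s\in S$, the image of $\alpha_s$ is an eigenvector of $A$. Its
eigenvalue is positive since $(\alpha_s,\alpha_s)=1$. These vectors span $V'$, so the form is positive
semidefinite on $\Span(\Phi)$. An irreducible Coxeter system with this property is finite or
affine~\cite[Sections~2.7, 6.4 and~6.5]{Hum}. \qed

\section{Concluding remarks}\label{sec_conclusion}

Theorem~\ref{thm_finite_sums} admits only components of finite or affine type. One could instead
admit every subsystem whose finite dihedral subgroups are $2$-groups. Type $\widetilde A_{2n}$ is
still excluded, by the same proof, whereas a right-angled group becomes its own expansion. We do not
know which groups have a finite expansion in this weaker sense.

Corollary~\ref{cor_involutions} recalls the representation on involutions studied by
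Kottwitz~\cite{Kot} and deformed by Lusztig and Vogan~\cite{LV}. Does their Hecke algebra module lead
to a $q$-analogue of Theorem~\ref{thm_global}?

The expansions for Coxeter arrangements are canonical, whereas the one in Appendix~\ref{app} depends
on an order of the hyperplanes and on a generic point. Which other arrangements have an expansion
that is invariant under all their symmetries?

\appendix

\section{Arbitrary hyperplane arrangements}\label{app}

\subsection{Odd sets and the expansion}

We combine two known tools. One is the duality between flags and Heaviside functions of Varchenko and
Gelfand~\cite{VG}. The other is the polarization of cones by the distance to a generic point, which
Agapito and Godinho~\cite{AG} used for simple polytopes, following Paradan.

Let $\Af=(H_e)_{e\in E}$ be a finite family of distinct affine hyperplanes in $\R^n$, where $H_e$ is
the zero set of an affine function $a_e$. Put $\sigma_e=\sign a_e$, and fix a total order on $E$. For
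$I\subseteq E$ put $X_I=\bigcap_{e\in I}H_e$; the nonempty sets $X_I$ are the \emph{flats}. The set $I$
is an \emph{nbc set} (it has no broken circuit) if $X_I$ is a flat of codimension $|I|$ and every
nonempty $J\subseteq I$ contains the least $e$ such that $H_e\supseteq X_J$. By theorems of Whitney and
Zaslavsky, the number of nbc sets equals the number of chambers; see~\cite[Chapters~2 and~3]{OT}.

Let $I=\{e_1>\cdots>e_r\}$ be an nbc set, and let $E_j$ be the set of $e$ such that
$H_e\supseteq H_{e_1}\cap\cdots\cap H_{e_j}$. Then $E_0=\varnothing$ and $e_j=\min E_j$. We call $I$
\emph{odd} if each block $E_j-E_{j-1}$ has odd cardinality. For $e\in E_j-E_{j-1}$, the function $a_e$
is a linear combination of $a_{e_1},\ldots,a_{e_j}$. Let $u_e\neq0$ be the coefficient of $a_{e_j}$.

Fix a point $p$ whose orthogonal projections on distinct flats are distinct; this excludes finitely
many proper affine subspaces. Let $p_I$ be its projection on $X_I$. By the choice of $p$, the point
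$p_I$ lies on no $H_e$ with $e\notin E_r$, and $p_I-p=\sum_{e\in I}t_{I,e}\nabla a_e$ with all
$t_{I,e}\neq0$. Define
\[
\epsilon(I)=\prod_{e\in E_r}\sign u_e\prod_{e\notin E_r}\sigma_e(p_I),\qquad
c_I=\prod_{e\in I}(\sigma_e+\sign t_{I,e}).
\]
Odd nbc sets play the role of partial $2$-structures.

\begin{thm}\label{thm_general}
On the chambers of $\Af$ we have
$\prod_{e\in E}\sigma_e=\sum_I\epsilon(I)\,c_I$, where $I$ runs over the odd nbc sets.
\end{thm}

Suppose now that the $a_e$ are linear, span the dual of $\R^n$, and are all positive on some chamber.
For a face $D$, let $\pi_\Af(D)$ be $-1$ raised to the number of $a_e$ that are negative on $D$. For a
linear form $\lambda$, the weighted sum of~\cite[Definition~4.1.5]{EMR} is
$\psi_\Af(\lambda)=\sum_D(-1)^{\dim D}\pi_\Af(D)$, taken over the faces on which $\lambda\geq0$.

\begin{cor}\label{cor_general}
If $\lambda$ is not in the span of fewer than $n$ of the $a_e$, then
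$\psi_\Af(\lambda)=2^n\sum_I\epsilon(I)$. Here $I$ runs over the odd nbc sets of cardinality $n$ such
that $-\lambda$ is a positive combination of $(a_e)_{e\in I}$.
\end{cor}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
For an nbc set $I$ as above, choose vectors $v_j$ with $(\nabla a_{e_i},v_j)=\delta_{ij}$. For
$z\in\{\pm1\}^r$ and small $\varepsilon>0$, put $y_z=p_I+\sum_jz_j\varepsilon^{r+1-j}v_j$. Then
$\sigma_e(y_z)=z_j\sign u_e$ for $e\in E_j-E_{j-1}$, and $\sigma_e(y_z)=\sigma_e(p_I)$ for $e\notin E_r$.
For a function $f$ on chambers define
\[
\Lambda_I(f)=2^{-r}\sum_z z_1\cdots z_r\,f(y_z).
\]
We see that $\Lambda_I(\prod_e\sigma_e)$ is $\epsilon(I)$ if $I$ is odd and $0$ otherwise, and that
$\Lambda_I(c_I)=1$.

Let $J$ be an nbc set with $\Lambda_I(c_J)\neq0$. We show that $J=I$. The value $c_J(y_z)$ must depend on
every $z_j$, so $J$ meets every block $E_j-E_{j-1}$. Hence $X_J\subseteq X_I$ and
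$\|p_I-p\|\leq\|p_J-p\|$. Next, $c_J(y_z)\neq0$ for some $z$, so $t_{J,e}a_e(y_z)>0$ for all $e\in J$.
Letting $\varepsilon\to0$ we get
\[
(p_I-p_J,\,p_J-p)=\sum_{e\in J}t_{J,e}\,a_e(p_I)\geq0 .
\]
So $\|p_I-p\|^2\geq\|p_I-p_J\|^2+\|p_J-p\|^2$. Therefore $p_I=p_J$ and $X_I=X_J$. Now $J$ has $r$
elements, one in each block. The hyperplanes indexed by $J\cap E_j$ intersect in
$H_{e_1}\cap\cdots\cap H_{e_j}$, so the nbc condition for $J$ gives $e_j=\min E_j\in J$. Thus $J=I$.

The functions $c_I$ are therefore linearly independent. There are as many of them as chambers, so they
form a basis of the functions on chambers, with dual basis $(\Lambda_I)$. The theorem is the expansion of
$\prod_e\sigma_e$ in this basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_general}]
Expand the products $c_I$ and argue as in~\eqref{eq_pi}. We obtain $\pi_\Af=\sum_Jm_J\pi_{\Af_J}$, where
$J$ runs over the nbc sets, $\Af_J=(H_e)_{e\in J}$ and $m_J\in\Z$. For $|J|=n$, the coefficient $m_J$ is
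$\epsilon(J)$ if $J$ is odd and $0$ otherwise. As in the proof of Corollary~\ref{cor_weighted}, it follows
that $\psi_\Af(\lambda)=\sum_Jm_J\psi_{\Af_J}(\lambda)$.

If $|J|<n$, then $\lambda$ is nonzero on $X_J$. So it takes negative values on every face of $\Af_J$, and
$\psi_{\Af_J}(\lambda)=0$. If $|J|=n$, write $\lambda=\sum_{e\in J}\lambda_ea_e$, where all $\lambda_e\neq0$.
Then $\psi_{\Af_J}(\lambda)$ is a product of one-dimensional weighted sums. The factor for $e$ is $2$ if
$\lambda_e<0$, and $0$ if $\lambda_e>0$.
\end{proof}

\begin{thebibliography}{GKM97}

\bibitem[AB08]{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and Applications},
Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem[AG07]{AG} J.~Agapito and L.~Godinho, New polytope decompositions and Euler--Maclaurin
formulas for simple integral polytopes, \emph{Adv. Math.} 214 (2007), 379--416.

\bibitem[Bou68]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6},
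Hermann, 1968.

\bibitem[EMR22]{EMR} R.~Ehrenborg, S.~Morel and M.~Readdy, A generalization of combinatorial
identities for stable discrete series constants, \emph{J. Comb. Algebra} 6 (2022), 109--183;
arXiv:1912.00506.

\bibitem[EMR23]{EMR2} R.~Ehrenborg, S.~Morel and M.~Readdy, Pizza and $2$-structures,
\emph{Discrete Comput. Geom.} 70 (2023); arXiv:2105.07288.

\bibitem[GKM97]{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, Discrete series characters and the
Lefschetz formula for Hecke operators, \emph{Duke Math. J.} 89 (1997), 477--554.

\bibitem[GX25]{GX} R.~M.~Green and T.~Xu, Orthogonal roots, Macdonald representations, and
quasiparabolic sets, \emph{Forum Math. Sigma} 13 (2025), e110.

\bibitem[Her00]{Her00} R.~A.~Herb, Two-structures and discrete series character formulas, in
\emph{The Mathematical Legacy of Harish-Chandra}, Proc. Sympos. Pure Math. 68, Amer. Math. Soc.,
2000, 285--319.

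\bibitem[Her01]{Her01} R.~A.~Herb, Discrete series characters as lifts from two-structure groups,
\emph{Trans. Amer. Math. Soc.} 353 (2001), 2557--2599.

\bibitem[Hum90]{Hum} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups},
Cambridge University Press, 1990.

\bibitem[KKT26]{KKT} A.~Khovanskii, V.~Kiritchenko and V.~Timorin, Valuations on polyhedra and
topological arrangements, arXiv:2601.03176.

\bibitem[Kot00]{Kot} R.~E.~Kottwitz, Involutions in Weyl groups, \emph{Represent. Theory} 4 (2000),
1--15.

\bibitem[LV12]{LV} G.~Lusztig and D.~A.~Vogan, Hecke algebras and involutions in Weyl groups,
\emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 7 (2012), 323--354.

\bibitem[OT92]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem[Ric82]{Ric} R.~W.~Richardson, Conjugacy classes of involutions in Coxeter groups,
\emph{Bull. Austral. Math. Soc.} 26 (1982), 1--15.

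\bibitem[VG87]{VG} A.~N.~Varchenko and I.~M.~Gelfand, Heaviside functions of a configuration of
hyperplanes, \emph{Funct. Anal. Appl.} 21 (1987), 255--270.

\end{thebibliography}

\end{document}
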